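\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\be}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\tran}{\mathsf T}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\mA}{\mathcal A}
\newcommand{\mG}{\mathcal G}
\newcommand{\mK}{\mathcal K}
\newcommand{\mN}{\mathcal N}
\newcommand{\Abar}{\bar A}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Span}{span}

\begin{document}

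\title[Deformed laws for random regular digraphs]{The deformed Circular and Kesten--McKay Laws for random regular digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $2\le d\le n-2$, let $A_n$ be the adjacency matrix of a uniform random $d$-regular digraph on $n$ vertices, and let $M_n$ be any deterministic matrix whose singular values have a bounded logarithmic moment of order greater than one. We determine the asymptotic spectral distribution of the sum of $M_n$ and the rescaled matrix $A_n$. If $\min(d,n-d)\to\infty$, it is the same as for $M_n$ plus a Gaussian matrix. If $d$ is fixed, it is the Brown measure of an operator on a tree of copies of $M_n$. The case $M_n=0$ gives the Circular Law and the oriented Kesten--McKay law. The main ingredient is a lower bound for the small singular values of $A_n+Z$ that requires no structure of $Z$.
\end{abstract}

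\maketitle

\section{Introduction}

\subsection{Convergence of ESDs and the universality principle}

The \emph{empirical spectral distribution} (ESD) of an $n\times n$ matrix $W$ with eigenvalues $\lambda_i$ is $\mu_W=\frac1n\sum_i\delta_{\lambda_i}$. We write $\mu_n-\mu_n'\to0$ if $\int f\,d\mu_n-\int f\,d\mu_n'\to0$ in probability for each $f\in C_c(\C)$. Let $G_n$ have iid real Gaussian entries of mean zero and variance $1/n$.

The Circular Law for iid matrices is a special case of the \emph{universality principle} of Tao and Vu \cite{TV}. This says that if $X_n$ has iid centered entries of unit variance, and $M_n$ is deterministic with $\|M_n\|_\HS^2=O(n)$, then $\mu_{M_n+X_n/\sqrt n}-\mu_{M_n+G_n}\to0$. The matrix $M_n$ may be very far from normal, so the principle asserts that discrete noise removes spectral instability as effectively as Gaussian noise does (for the latter see \cite{Sn}). Wood \cite{Wo} extended it to sparse iid matrices with $n^\eps$ nonzero entries per row.

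We are concerned with the same question for random regular digraphs. Let $A_n$ be uniform in
\[
\mA_{n,d}=\{A\in\{0,1\}^{n\times n}:A\1=A^\tran\1=d\1\},
\]
and put $\Abar_n=A_n/\sigma$, where $\sigma=\sqrt{d(1-d/n)}$. Cook \cite{Cook} proved the Circular Law for $\Abar_n$ when $\min(d,n-d)\ge\log^{96}n$. Litvak, Lytova, Tikhomirov, Tomczak-Jaegermann and Youssef \cite{LLTTY2} allowed $d\to\infty$ at any speed. For fixed $d\ge2$, He and Huang \cite{HH} recently proved convergence to the oriented Kesten--McKay law, as conjectured in \cite{BC}, using the local law of Adhikari and Dembo \cite{AD}. All of these results concern the case $M_n=0$. We treat arbitrary $M_n$, over the same range of degrees, assuming only that
\begin{equation}\label{moment}
\sup_n\frac1n\sum_{i=1}^n\log^{1+\eps_0}\big(1+s_i(M_n)\big)<\infty\quad\text{for some }\eps_0>0.
\end{equation}
Here $s_1\ge\dots\ge s_n$ are the singular values. Condition \eqref{moment} is much weaker than the Hilbert--Schmidt bound in \cite{TV}.

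For fixed $d$ the answer is not the Gaussian one. To describe it, start with a copy of $[n]$, which we call a block. Give every vertex $d$ outgoing and $d$ incoming edges, by joining each missing edge to a uniform random vertex of a new block, and continue indefinitely. Let $T_M$ be the adjacency operator of this digraph plus a copy of $M$ acting in every block. Let $o$ be a uniform vertex of the first block. The \emph{Brown measure} of $T_M$ is
\[
\beta_d(M)=\frac1{2\pi}\Delta_z\,\E\big\langle\log|T_M-z|\,\delta_o,\delta_o\big\rangle .
\]
By \cite[Example 5.5]{HL}, $\beta_d(0)$ is the oriented Kesten--McKay law.

\begin{theorem}[Deformed Circular and Kesten--McKay Laws]\label{thm:main}
Let $M_n$ be deterministic complex matrices satisfying \eqref{moment}.
\begin{enumerate}
\item[(i)] If $\min(d,n-d)\to\infty$, then $\mu_{M_n+\Abar_n}-\mu_{M_n+G_n}\to0$.
\item[(ii)] If $d\ge2$ is fixed, then $\mu_{M_n+A_n}-\beta_d(M_n)\to0$.
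\end{enumerate}
\end{theorem}

Both parts come from one statement, which says that Girko's Hermitization is always valid for these matrices. For $t\ge0$ put
\[
\Phi_t(W)=\frac1{2n}\log\det(t^2+W^*W).
\]

\begin{theorem}\label{thm:log}
Assume $2\le d\le n-2$ and \eqref{moment}. For every compact $\mK\subset\C$ and every sequence $t_n\to0$,
\[
\E\int_{\mK}(\Phi_{t_n}-\Phi_0)(M_n+\Abar_n-z)\,d^2z\longrightarrow0 .
\]
\end{theorem}

\begin{remark}[Reduction to $d\le n/2$]\label{rmk:half}
With $A_n'=\1\1^\tran-A_n$ we have $M_n+\Abar_n=-(M_n'+\Abar_n')$, where $M_n'=-M_n-\1\1^\tran/\sigma$ again satisfies \eqref{moment}. So we may assume $d\le n/2$ in Theorem \ref{thm:log}. In the same way, Theorem \ref{thm:main}(ii) covers the case of fixed $n-d\ge2$. We do not treat $d=1$ or $d=n-1$, where the randomness is a single permutation.
\end{remark}

\begin{remark}
Theorem \ref{thm:log} fails if $\eps_0=0$ is allowed in \eqref{moment}. Take $M_n=e^n\1v^\tran$ with $v\perp\1$ a real unit vector. Adding $M_n$ to $\Abar_n-z$ leaves $\Phi_0$ unchanged, while by interlacing it increases $\Phi_{1/n}$ by at least $1-o(1)$.
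\end{remark}

\subsection{The smallest singular values}

Cook \cite{Cook} bounded $s_n(A_n+Z)$ from below when $d$ is at least polylogarithmic and $Z$ is polynomially bounded, with $\1$ as a left and right eigenvector. For smaller degrees, scalar shifts were treated in \cite{LLTTY1}. For fixed $d\ge3$, Huang \cite{Hu} and M\'esz\'aros \cite{Me} showed that $A_n$ is invertible with high probability. He and Huang \cite{HH} obtained $s_n(A_n-z)\ge e^{-o(n)}$ for fixed $d\ge2$ and Gaussian rational $z\ne0,d$. These last three works reduce modulo primes, which is not possible for a general complex matrix $Z$.

Fix $\theta\in[0,1)$ and $\gamma\ge1$. For real $0<r\le n$ put
\[
\psi_r=(n/r)^\theta\log(2dn/r),\qquad \Lambda_r=(n/r)^\theta\log^5(2dn/r).
\]
We call $Z=Z_n$ \emph{tame} if $s_r(Z)\le e^{\gamma\psi_r}$ for all $r\in[n]$. We call it \emph{non-degenerate} if for each $\eps>0$ there is $\kappa>0$ such that, for large $n$, at most $\eps n$ singular values of $Z$ are smaller than $\kappa$.

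\begin{theorem}[Small singular values]\label{thm:ssv}
Let $d\ge2$ be fixed, or let $d\to\infty$ with $d\le n/2$. Let $Z$ be deterministic and tame, and if $d=2$ assume it is non-degenerate. Put $Y=A_n+Z$.
\begin{enumerate}
\item[(a)] There is a constant $C$ such that, with probability $1-o(1)$, $s_{n-r+1}(Y)\ge e^{-C\Lambda_r}$ for all $r\ge\log^2n$.
\item[(b)] If the deterministic vectors $Y\1$ and $Y^\tran\1$ have norm at least $n^{-\gamma}$, then for any $\omega_n\to\infty$ we have $s_n(Y)\ge e^{-\omega_n\Lambda_1}$ with probability $1-o(1)$.
\end{enumerate}
\end{theorem}

For instance, if $d\ge3$ and $\|Z\|=O(d)$, then $s_n(A_n+Z)\ge\exp(-\log^6n)$ with high probability unless the constant vector is an approximate left or right null vector. Some hypothesis on $Z$ is needed for $d=2$, since $A_n$ is then singular with high probability.

\subsection{Overview of the paper}

Sections \ref{sec:graph}--\ref{sec:nonflat} prove Theorem \ref{thm:ssv}. As in \cite{Cook,LLTTY1}, we first exclude approximate null vectors that are nearly constant on a large set, and then apply switchings to pairs of rows.

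Section \ref{sec:graph} collects properties of the graph. Section \ref{sec:very} excludes vectors that are nearly constant on almost all coordinates. Instead of nets we count their possible supports, by an argument that does not depend on the norm of $Z$. Section \ref{sec:increment} excludes, for fixed $d$, approximate level sets of any positive density. Section \ref{sec:nonflat} contains the switching arguments.

For fixed $d$, two steps have counterparts for scalar shifts in \cite{HH}. One is the exclusion of large level sets. The other is the extraction of relations among the entries of $Y^{-1}$ from an abundance of nearly singular transpositions. In \cite{HH} these relations are ruled out over finite fields. Here we show that they make a random linear system overdetermined.

Section \ref{sec:compare} compares $\Phi_t$ for different models, and Section \ref{sec:proofs} proves Theorems \ref{thm:main} and \ref{thm:log}.

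\subsection{Notation}

We usually drop the subscript $n$, and take $n$ large. The constants $C,c>0$, and those implied by $O(\cdot)$ and $\ll$, may depend on $\gamma$ and $\theta$, on $d$ if it is fixed, and on the function $\eps\mapsto\kappa$ if $d=2$. Estimates are otherwise uniform in $Z$. We write \emph{whp} for ``with probability $1-o(1)$''. The vectors supported on $S$ form the space $\C^S$, and $v_S$ is the projection of $v$ to it. The standard basis vectors are $\be_i$.

For a positive definite Hermitian form $Q$ and a linear form $\ell$, put $\|\ell\|_Q=\sup\{|\ell(v)|:Q(v)\le1\}$. Then
\begin{equation}\label{det}
\det(Q+|\ell|^2)=(1+\|\ell\|_Q^2)\det Q .
\end{equation}
For real $r>0$, a linear map $X$ has norm at most $\|X\|_\HS/\sqrt r$ on some subspace of codimension at most $r$. Similarly, $Y$ has norm $e^{O(\psi_r)}$ on such a subspace.

A subspace $V\subset\C^n$ is \emph{$\eta$-null} if $\|Yv\|\le\eta\|v\|$ for all $v\in V$. Any subspace defines a Euclidean pseudometric on $[n]$ by
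\[
|j-j'|_V=\sup\{|v_j-v_{j'}|:v\in V,\ \|v\|=1\}.
\]
We call $V$ \emph{$(q,\rho)$-flat} if some set of more than $qn$ indices has $V$-diameter at most $\rho$. Otherwise, each ball of radius $\rho/2$ has at most $qn$ points. A vector is flat if its span is.

\section{Graph regularity properties}\label{sec:graph}

\begin{lemma}\label{lem:couple}
Let $2\le d\le n/2$, and let $B$ have iid Bernoulli$(d/n)$ entries. There is a coupling with $\E\|A-B\|_\HS^2\ll n\sqrt{d\log d}$.
\end{lemma}

\begin{proof}
Put $p=d/n$. Ordentlich and Roth \cite{OR} proved that
\[
|\mA_{n,d}|\ge\binom nd^{2n}\big(p^p(1-p)^{1-p}\big)^{n^2}.
\]
Equivalently, $\pr(B\in\mA_{n,d})\ge\pr(\mathrm{Bin}(n,p)=d)^{2n}$. Hence the relative entropy of $A$ with respect to $B$ is $O(n\log d)$.

Following Marton \cite{Ma}, reveal the entries in turn and couple each one optimally. If an entry of $A$ has conditional mean $p'$, the chance of disagreement is $|p'-p|\ll\sqrt{pD}+D$, where $D$ is the relative entropy of Bernoulli$(p')$ with respect to Bernoulli$(p)$. The chain rule and the Cauchy--Schwarz inequality finish the proof.
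\end{proof}

Bernstein's inequality and a union bound give $\E\|B-\frac dn\1\1^\tran\|_{\infty\to1}\ll n\sqrt d$. So when $d\to\infty$, the event
\[
\mG=\big\{\|A-\tfrac dn\1\1^\tran\|_{\infty\to1}\le nd^{2/3}\big\}
\]
holds whp. For fixed $d$ we let $\mG$ be the sure event.

Put $k=\min(d,3)$. Given a set $S$ of $s$ columns, \emph{mark} in each of them a uniform ordered $k$-tuple of distinct nonzero entries. Let $\mathbf i\in[n]^{ks}$ list the rows of the marks.

\begin{lemma}\label{lem:marks}
Let $s\le cn$. Let $\Omega\subset[n]^{ks}$ depend only on the unmarked nonzero entries in the columns $S$, and suppose that always $|\Omega|\le N$. Then $\pr(\{\mathbf i\in\Omega\}\cap\mG)\le N(C/n)^{ks}$.
\end{lemma}

\begin{proof}
Take a marked matrix in the event, and move its marks one at a time. To move $(i,j)$, choose $(i',j')$ with $j'\notin S$, $A_{i'j'}=1$ and $A_{i'j}=A_{ij'}=0$. Replace the entries $(i,j),(i',j')$ by $(i',j),(i,j')$, and put the mark on $(i',j)$. This does not change $\Omega$.

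If $d\le n/4$, each move has at least $nd-sd-2d^2\gg nd$ choices. If $d>n/4$, the choices are the nonzero entries in a rectangle with both sides at least $n/4$. There are $\gg nd$ of these by $\mG$, as only $O(n)$ entries have been changed. Conversely, the whole sequence of moves is determined by the final marked matrix, by $\mathbf i\in\Omega$, and by at most $d$ choices of $j'$ per move. Double counting gives the claim.
\end{proof}

For fixed $d$ we also use the \emph{permutation model} $A=P_1+\dots+P_d$. Here $P_b$ has ones at the positions $(i,\pi_b(i))$, and the $\pi_b$ are independent uniform permutations. Lemma \ref{lem:marks} is immediate in this model, with the entries of $P_1,\dots,P_k$ as marks. We transfer results as follows.
\begin{itemize}
\item For $d\ge3$, an event that holds whp in the permutation model holds whp in the uniform model. Indeed, the sum is a 0--1 matrix with probability bounded below, and conditioned on this it is contiguous to the uniform model \cite{MRRW}.
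\item For $d=2$, the standard count $|\mA_{n,2}|\asymp(2n)!/4^n\asymp n!^2/\sqrt n$ shows that probabilities in the uniform model are larger by a factor $O(\sqrt n)$ at most. Exponentially small bounds therefore transfer.
\end{itemize}

\section{Invertibility over very flat vectors}\label{sec:very}

In Sections \ref{sec:very}--\ref{sec:nonflat}, $d$ and $Z$ are as in Theorem \ref{thm:ssv}. The present section applies to both models.

\begin{prop}\label{prop:very}
There are $c_0,C_1>0$ such that, for each deterministic $y\in\C^n$, the following hold whp.
\begin{enumerate}
\item[(i)] No $e^{-C_1\Lambda_r}$-null subspace of dimension $r\ge3$ is $(1-c_0,e^{-C_1\Lambda_r})$-flat.
\item[(ii)] Provided $\dist(Y\1,\C y)\ge e^{-\gamma\Lambda_1}$, no unit vector $v$ with $\dist(Yv,\C y)\le e^{-C_1\Lambda_1}$ is $(1-c_0,e^{-C_1\Lambda_1})$-flat.
\end{enumerate}
\end{prop}

\subsection{Counting approximate supports}

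For a subspace $E\subset\C^n$ and $R\subset[n]$, put
\[
X_E(R)=\{i:\ |\xi_i|>\|\xi_R\|\text{ for some }\xi\in E\}.
\]
The next proof uses a sampling estimate for leverage scores, as in \cite{CLM}. We often use the bound $\binom{xs}{m}\le e^sx^m$.

\begin{lemma}\label{lem:count}
Let $1\le s\le n$, $x=n/s$, $0<p<1$ and $\dim E\le5s$. The number of $m$-element sets that lie in $X_E(T^c)$ for some $T$ with $|T|\le3s$ is at most $C^sx^{9ps}p^{-m}$, with $C$ absolute.
\end{lemma}

\begin{proof}
If $i\in R$ and $i\in X_E(R\setminus\{i\})$, then the $i$th diagonal entry of the orthogonal projection onto $\{\xi_R:\xi\in E\}$ exceeds $1/2$. So any set $R$ has at most $10s$ such elements.

Now let $R$ contain each index independently with probability $p$, and fix $T$. Applying the last remark to $R\setminus T$ gives $p\,\E|X_E(R\setminus T)\setminus T|\le10s$. With probability at least $1/3$ we therefore have both $|X_E(R\setminus T)|\le33s/p$ and $|R\cap T|\le9ps$. Also $X_E(T^c)\subset X_E(R\setminus T)$.

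Thus each set being counted lies, with probability at least $1/3$, in a set $X_E(R\setminus R')$ that has size at most $33s/p$ and has $|R'|\le9ps$. Given $R$ there are at most $e^sx^{9ps}$ such sets. Each has at most $e^{33s}p^{-m}$ subsets of size $m$.
\end{proof}

Let $F=\Span(Y\1,y)$, which is deterministic. Call $j\in S$ \emph{good for $S$} if
\[
|v_j|\le\frac n{|S|}\dist(Yv,F)\qquad\text{for all }v\in\C^S,
\]
and \emph{bad} otherwise.

\begin{lemma}\label{lem:good}
For some $c_0>0$, whp every set $S$ of size $1\le s\le c_0n$ has more than $s/\log(n/s)$ good indices.
\end{lemma}

\begin{proof}
Put $x=n/s$, which is large. Suppose $S$ has at most $s/\log x$ good indices, and mark its columns. Let $T$ be the set of rows containing a mark, and $T_1$ the set of rows containing exactly one. Let $T'\subset T_1$ consist of the rows whose mark is in a bad column. Let $E$ be spanned by $F$ and by the columns $S$ of $Y$ with the marked ones subtracted.

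For bad $j$ there is $v\in\C^S$ with $v_j=1$ and $\dist(Yv,F)<1/x\le1/2$. So the image of $v$ under the marked part of $A$ is at distance less than $1/2$ from $E$. That image is supported on $T$, and equals $1$ at each row of $T_1$ marked in column $j$. Hence
\begin{equation}\label{Tprime}
T'\subset X_E(T^c).
\end{equation}

\emph{The case $d\ge3$.} Here $|T\setminus T'|\le3s/2+3s/\log x\le1.7s$. Given $S$ and the unmarked entries, Lemma \ref{lem:count} with $p=1/90$ leaves at most $C^sx^{1.8s}$ possibilities for $T$. Each gives at most $(3s)^{3s}$ values of $\mathbf i$. By Lemma \ref{lem:marks} and a union bound over $S$, the probability of failure at size $s$, on $\mG$, is at most $(Cx^{-0.2})^s$. These bounds sum to $o(1)$.

\emph{The case $d=2$.} Let $I$ be a smallest set such that $\|Zv\|\ge2\|v\|/x$ on $\C^{I^c}$, and write $|I|=\eps_n(x)n$. We claim that
\begin{equation}\label{epsx}
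\lim_{x\to\infty}\limsup_{n\to\infty}\eps_n(x)=0 .
\end{equation}
By restricted invertibility \cite{SS}, an orthogonal projection of rank $m$ in dimension $n$ has, for any $0<a<1$, a set of $\lfloor a^2m\rfloor$ columns with least singular value at least $(1-a)\sqrt{m/n}$. Applying this to the projection onto the right singular vectors of $Z$ with singular value at least $\kappa$ gives \eqref{epsx}.

Write $|T|=s+u$, so that $|T_1|=2u$ and $|T\setminus T_1|=s-u$. We count the possible triples $(S,T,T_1)$ in two ways. In both we take $p=1/\log x$, so that $x^{ps}=e^s$.

First choose $S$, then $T\setminus T_1$ and $T_1\setminus T'$, and then $T'$ using \eqref{Tprime}. This gives at most
\[
N_1=C^sx^{2s}(x^{-1}\log^2x)^u
\]
triples. Alternatively, choose $T$, $T_1$, $S\cap I$ and the good indices first. Let $Z^+$ be a left inverse of $Z$ on $\C^{I^c}$, of norm at most $x/2$, and put $E'=Z^+(\C^T+Z\C^{S\cap I}+F)$. For $v$ as above, $v_{S\setminus I}$ is at distance less than $1/2$ from $E'$. So the bad indices in $S\setminus I$ lie in $X_{E'}((S\setminus I)^c)$. This gives at most
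\[
N_2=C^sx^{2s}x^u\max(\eps_n(x),x^{-1}\log x)^s
\]
triples.

By Lemma \ref{lem:marks}, each triple occurs with probability at most $C^sx^{-2s}$. Bounding their number by $N_1^{2/3}N_2^{1/3}$, the probability of failure at size $s$ is at most $C^s\max(\eps_n(x),x^{-1}\log x)^{s/3}$. By \eqref{epsx}, this is at most $2^{-s}$ if $c_0$ is small, and tends to zero for each fixed $s$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:very}}

We work on the event of Lemma \ref{lem:good}. Put $\rho=e^{-C_1\Lambda_r}$. Suppose $V$ violates (i), or is spanned by a vector violating (ii), in which case $r=1$. Take $S$ with $|S|<c_0n$ such that $S^c$ has $V$-diameter at most $\rho$, and fix $j_0\in S^c$. For $v\in V$ write
\[
v=v_{j_0}\1+v'+v'',\qquad v'\in\C^S,\quad v''\in\C^{S^c}.
\]
The map $v\mapsto v''$ has Hilbert--Schmidt norm at most $\rho\sqrt n$.

Put $S_0=S$. Obtain $S_{t+1}$ by removing from $S_t$ its set $J_t$ of good indices, and stop when $|S_m|\le r/4$. Then $m\ll\log^2(en/r)$. For $t<m$ and $w\in\C^{S_t}$, the vector $w_{J_t}$ is a linear function of the projection of $Yw$ to $F^\perp$. This function has Hilbert--Schmidt norm at most $4n^{3/2}/r$.

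Let $r'=r/(8m+8)$ and $D=e^{C\psi_{r'}}$. Each of the $2m+2$ inequalities
\begin{gather*}
\|v''\|\le D\rho\|v\|,\qquad\|Yv''\|\le D\|v''\|,\\
\|v'_{J_t}\|\le D\dist(Yv'_{S_t},F),\qquad\|Yv'_{J_t}\|\le D\|v'_{J_t}\|\qquad(0\le t<m)
\end{gather*}
holds on a subspace of $V$ of codimension at most $r'$. So they all hold, together with $v'_{S_m}=0$, on a subspace of codimension at most $r/2$. Take a unit vector $v$ in it. If $r\ge3$ we can also require $v_{j_0}=0$.

The numbers $a_t=\dist(Yv'_{S_t},F)$ satisfy $a_0\le(1+D^2)\rho$ and $a_{t+1}\le(1+D^2)a_t$. Since $(m+1)\psi_{r'}\ll(m+1)^2\psi_r\ll\Lambda_r$, we get
\[
\|v-v_{j_0}\1\|\le e^{O(\Lambda_r)}\rho .
\]
For large $C_1$ this is impossible in case (i). In case (ii) it gives $|v_{j_0}|\ge1/(2\sqrt n)$. Then $\dist(Y\1,\C y)\le e^{O(\Lambda_1)}\rho$, contrary to the hypothesis. \qed

\section{Incrementing flatness for fixed degree}\label{sec:increment}

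In this section $d$ is fixed, and we use the permutation model unless stated otherwise. We condition on $P_4,\dots,P_d$ and absorb them into $Z$. Thus $Y=Z+P_1+P_2+P_3$, with the convention that $P_3=0$ if $k=2$.

\subsection{Expansion and prediction}

For a set $S$ of columns put $\mN(S)=\bigcup_{b\le k}\pi_b^{-1}(S)$, so that $|\mN(S)|\ge|S|$. The bipartite graph of $P_1+P_2$ is a union of cycles. Their number $Y_{\rm cyc}$ satisfies $\E2^{Y_{\rm cyc}}=n+1$, so it exceeds any fixed multiple of $n$ with exponentially small probability.

\begin{lemma}\label{lem:expand}
For each $\eps>0$ there is $\delta>0$ such that the following holds with probability $1-e^{-cn}$. For every $S$ with $\eps n\le|S|\le(1-\eps)n$, either $|\mN(S)|\ge|S|+\delta n$, or the submatrix $Y_{\mN(S)^c\times S}$ has at least $\delta n$ singular values larger than $\delta$.
\end{lemma}

\begin{proof}
Let $T$ be the neighborhood of $S$ in $P_1+P_2$. We may assume that $Y_{\rm cyc}\le\delta n$ and $|T|<|S|+\delta n$. Then $S$ consists of whole cycles and fewer than $\delta n$ arcs, and $|T^c|\ge\eps n/2$. There are $e^{O(\delta\log(1/\delta))n}$ such sets. It suffices to bound the failure probability for each of them by $e^{-cn}$, with $c$ independent of $\delta$.

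If $k=3$, the set $\pi_3^{-1}(S)$ has $\gg\eps^2n$ points in $T^c$, except with such a probability.

If $k=2$, relabel the rows and columns of the graph by independent uniform permutations. Then $T^c$ and $S$ become independent uniform sets of given sizes. Consider $f(W)=\tr W^*W(1+W^*W)^{-1}$. This is the sum of $w(1+W^*W)^{-1}w^*$ over the rows $w$ of $W$, and each term increases when other rows are deleted. The same is true for columns. Hence $\E f(Z_{T^c\times S})\ge\frac12\eps^2f(Z)\gg\eps^2n$, by non-degeneracy. Replacing a row or a column changes $f$ by at most one, so Azuma's inequality finishes the proof.
\end{proof}

The next lemma expresses that an overdetermined random system is unlikely to have a non-flat approximate solution. We reveal the permutations one value at a time. At step $t$ we choose, depending on the past, one permutation and one of its unmatched rows or columns, and we learn the partner $j_t$.

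Some steps are declared \emph{active}. Before the first of them we specify a positive definite form $Q_0$. Before each active step we specify linear forms $\ell_{t,j}$, $j\in[n]$. After it we add $|\ell_{t,j_t}|^2$ to the current form $Q$. Let $Q_{\rm end}$ be the final form. Given $K\ge6$ and $\eta\le e^{-K}$, put
\[
\Omega_t=\{j:\ \|\ell_{t,j}\|_Q\le\tfrac14\eta^{1/K-1}\},
\]
where $Q$ is the form just before step $t$. An active step is \emph{predicted} if $j_t\in\Omega_t$.

\begin{lemma}\label{lem:predict}\leavevmode
\begin{enumerate}
\item[(a)] If $\det Q_{\rm end}\le e^{O(n)}$ and $\det Q_0\ge e^{-O(n)}\eta^{2m}$ with $m\le3n$, then at most $m+O(n/K)$ active steps are unpredicted.
\item[(b)] If $Q_{\rm end}(\xi)\le3\eta^2\|\xi\|^2$, then $|\ell_{t,j}(\xi)-\ell_{t,j'}(\xi)|\le\eta^{1/K}\|\xi\|$ for all $j,j'\in\Omega_t$.
\item[(c)] Fix $S'\subset[n]$ and $q\in(0,1)$. The probability that at least $f$ active steps have both $j_t\in\Omega_t\cap S'$ and $|\Omega_t\cap S'|\le qn$ is at most $(2e)^{3n}q^f$.
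\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{det}, an unpredicted step multiplies the determinant by at least $\eta^{-2(1-3/K)}$, which gives (a). Part (b) holds because $Q\le Q_{\rm end}$. For (c), let $X$ count the steps in question. A step with $n_t$ available partners multiplies $q^{-X}$ by at most $1+n/n_t$ in conditional expectation. The product of these factors is at most $(2^nn^n/n!)^3$. Now use Markov's inequality.
\end{proof}

In all our applications $Q_{\rm end}=\eta^2+W^*W$, where $W$ is built from a bounded number of tame blocks. Since $\sum_r\psi_r=O(n)$, the bound on $\det Q_{\rm end}$ in (a) is then automatic. For $Q_0$ we use the Cauchy--Binet formula: if $W$ has $N$ columns and, in some orthonormal bases, a minor of order $N-m$ and modulus $a$, then $\det(\eta^2+W^*W)\ge a^2\eta^{2m}$.

\subsection{From flat to very flat}

\begin{prop}\label{prop:increment}
Given $c_0,C_1$ and a small $q>0$, there is $C_2$ such that the following holds with probability $1-e^{-cn}$, for $r=1$ and all $r\ge\log n$. Every $r$-dimensional subspace $V$ that is $e^{-C_2\Lambda_r}$-null and $(q,e^{-C_2\Lambda_r})$-flat has a subspace of some dimension $r'\ge r/3$ that is $(1-c_0,e^{-C_1\Lambda_{r'}})$-flat.
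\end{prop}

\begin{proof}
Choose $\eps$ small in terms of $q$ and $c_0$. Take $\delta$ from Lemma \ref{lem:expand}, and put $l_*=\lceil10/\delta\rceil$. Choose $q=q_0>q_1>\dots>q_{l_*}=:q_*$ decreasing sufficiently fast, and put $m_*=\lceil2/q_*\rceil$. Finally choose $K$ large. Let
\[
\eta_m=\exp\big(-(2K)^{m_*+2-m}\Lambda_r\big),
\]
and define $C_2$ by $e^{-C_2\Lambda_r}=\eta_0^2$.

\smallskip\emph{Step 1: clusters.} We construct $\eta\in\{\eta_0,\dots,\eta_{m_*}\}$, a subspace $V'\subset V$ of dimension at least $r/2$, and disjoint sets called \emph{clusters}. Every cluster will have size at least $q_*n$, one will have size at least $qn$, and:
\begin{enumerate}
\item[(C1)] each unit vector of $V'$ is within $\eta$ of a vector that is constant on every cluster;
\item[(C2)] each set of $V'$-diameter at most $\eta^{1/K}$ meets at most one cluster, and has fewer than $q_*n$ points outside the clusters.
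\end{enumerate}
Start with $V'=V$ and the one cluster supplied by flatness. At the start of round $m\ge0$, all clusters have diameter at most $5\eta_m^2$. So the map from $v\in V'$ to its deviations from the cluster averages has Hilbert--Schmidt norm at most $5\eta_m^2\sqrt n$. After passing to a subspace of codimension at most $r/(2m_*+2)$, we have (C1) with $\eta=\eta_m$.

If (C2) fails, the offending set has diameter at most $\eta_m^{1/K}=\eta_{m+1}^2$. We use it either to merge two clusters or to create a new one, and go to the next round. There are at most $1/q_*$ operations of each kind, so the process stops by round $m_*$.

By the pigeonhole principle there is $l<l_*$ such that the clusters with size in $[q_{l+1}n,q_ln)$ cover at most $\delta n/10$ points. Call a cluster \emph{large} if its size is at least $q_ln$. There are $J\le1/q_l$ large clusters. Let $S$ be the complement of their union, and let $\Pi$ be the orthogonal projection onto the vectors that are constant on each of them. Let $S'\subset S$ be the complement of all clusters of size at least $q_{l+1}n$. A set as in (C2) has at most $2q_ln$ points in $S$, and at most $2q_{l+1}n$ points in $S'$.

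In Steps 2 and 4, each active step completes a row $i$ of $Y$, and $\ell_{t,j}(v)$ is the value of $(Yv)_i$ when $j_t=j$. In both cases
\[
Q_{\rm end}(v)=\eta^2\|v\|^2+\|v-\Pi v\|^2+\|Yv\|^2 .
\]
By Lemma \ref{lem:predict}(b), every $\Omega_t$ is then a set as in (C2).

\smallskip\emph{Step 2: $|S|<\eps n$.} Suppose not. Since $|S|\le(1-q)n$, Lemma \ref{lem:expand} applies to $S$. Fix $r,\eta,l$, the large clusters, $S'$ and $T=\mN(S)$. For each $i\in T$, fix $b(i)$ with $\pi_{b(i)}(i)\in S$. For given $l$ there are at most $(C/q_l)^n$ choices, with $C$ absolute.

Reveal all other values of the permutations first. Then reveal the values $\pi_{b(i)}(i)$, $i\in T$, as active steps, starting from
\[
Q_0(v)=\eta^2\|v\|^2+\|v-\Pi v\|^2+\|(Yv)_{T^c}\|^2 .
\]
The projection $1-\Pi$ has rank $n-|S|-J$ and vanishes on $\C^S$. Under the second alternative of Lemma \ref{lem:expand}, we can enlarge its identity minor to a block triangular minor with $\delta n$ more rows and modulus $e^{-O(n)}$. So under either alternative, Lemma \ref{lem:predict}(a) applies with $m=|T|-\delta n+J$.

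At most $3\delta n/10$ steps have $j_t\in S\setminus S'$. Hence at least $\delta n/2$ steps are predicted and have $j_t\in S'$. By Lemma \ref{lem:predict}(c), the total probability is at most $(C/q_l)^n(2q_{l+1})^{\delta n/2}\le e^{-n}$.

\smallskip\emph{Step 3: the case $r\ge\log n$.} The vectors of $V'$ with sum zero on each large cluster form a subspace of dimension $r'\ge r/3$. By (C1), $S^c$ has diameter at most $2\eta$ for this subspace. Since $\Lambda_{r'}\ll\Lambda_r$, it is the required subspace.

From now on $r=1$, and $V$ is spanned by a unit vector $v$. If some cluster has more than $(1-c_0)n$ points, we are done by (C1). We show that the remaining case is exponentially unlikely.

Let $c_1,\dots,c_J$ be the averages of $v$ over the large clusters, rounded to a grid of mesh $\eta$. By (C2) they are at least $\eta^{1/K}/2$ apart. Put $\eps'=\eps\log(1/\eps)$. Fix $\eta$, $l$, $S$, the values $c_a$ and the cluster sizes $n_a$. Since $\Lambda_1=o(n)$, there are $e^{O(\eps')n}$ choices. Here and below, the constants in $O(\eps')$ are absolute.

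There are $N=(n-|S|)!/\prod_an_a!$ partitions of $S^c$ with these sizes. Choose one uniformly, independently of $Y$. It suffices to show that some $v$ gives rise to this partition with probability at most
\begin{equation}\label{goal}
N^{-1}e^{-c'n+O(\eps')n},
\end{equation}
where $c'>0$ depends only on $q$ and $c_0$.

\smallskip\emph{Step 4: the contribution of $P_1$.} We claim that, given the partition, $P_2$ and $P_3$, the probability is at most $N^{-1}e^{O(\eps')n}$.

Fix $T_0=\pi_1^{-1}(S)$. Reveal $\pi_1$ row by row, beginning with $T_0$. All steps are active, and $Q_0(v)=\eta^2\|v\|^2+\|v-\Pi v\|^2$. By Lemma \ref{lem:predict}(a), the set $\mathcal U$ of unpredicted rows has size at most $|S|+\eps n/\log(1/q_*)$. Fix $\mathcal U$ as well. There are $e^{O(\eps')n}$ choices for $(T_0,\mathcal U)$. Let $f=|\mathcal U\setminus T_0|\le2\eps n$.

At a predicted row in $T_0$, the index $j_t$ must lie in $\Omega_t\cap S$. This has conditional probability at most $4q_l$. There are at least $f-\eps n/\log(1/q_*)$ such rows, and at most $\eps n$.

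At a predicted row outside $T_0$, the index $j_t$ must lie in the unique large cluster that meets $\Omega_t$. The conditional probability is the fraction $p_t$ of the available columns that lie in the cluster of $j_t$. On our event, the product of the $p_t$ over \emph{all} rows outside $T_0$ is exactly $1/N$. Suppose that $f_a$ of the $f$ unpredicted rows go to cluster $a$. Omitting those rows multiplies the product by at most $n^f/\prod_af_a!\le(Jn)^f/f!$.

So along every realization in our event, the product of the conditional probabilities at the predicted rows is at most
\[
N^{-1}(4e)^{\eps n}(Jq_l)^fn^f/f!\le N^{-1}e^{O(\eps')n}.
\]
The product of the corresponding indicators, each divided by its conditional probability, has mean at most one. This proves the claim.

\smallskip\emph{Step 5: the gain.} For \eqref{goal} it remains to find a necessary condition on the partition, $P_2$ and $P_3$ that has probability at most $e^{-c'n}$. We use Warren's bound on sign patterns \cite{Wa} in the following form. As $\xi$ ranges over a complex affine space of dimension at most $\alpha n$, where $\alpha\le1/2$, any $2n$ conditions of the form $|\xi_i-c|\le\zeta$ have at most $e^{O(\alpha\log(1/\alpha))n}$ truth patterns.

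Let $w$ equal $c_a$ on the $a$th large cluster. On $S$, let it take the value of the largest cluster. Let $\nu_a$ be the proportion of its coordinates equal to $c_a$, so that $\max_a\nu_a\in[q,1-c_0/2]$. Put $\zeta=\eta^{1/2}$, and define
\[
\tilde\nu(x)=\sum_a\nu_a1_{\{|x-c_a|\le\zeta\}},\qquad g(x)=\sum_a\nu_a\tilde\nu(x-c_a),\qquad H=-(Z+P_3)w+Z\C^S .
\]
The vector $v$ is within $2\eta\sqrt n$ of $w+\C^S$. So some $h\in H$ satisfies $|h_i-w_{\pi_1(i)}-w_{\pi_2(i)}|\le\zeta$ for all $i\notin\mN(S)$. Our necessary condition is that
\begin{equation}\label{necessary}
\sum_i\tilde\nu(h_i-w_{\pi_2(i)})\ge n\|\nu\|_2^2-3\eps n\quad\text{for some }h\in H.
\end{equation}
For fixed $h$, the mean of the left side over $\pi_2$ is $\sum_ig(h_i)$.

Given $x$, match $a$ with $a'$ if $|x-c_a-c_{a'}|\le\zeta$, allowing $a=a'$. Each index has at most one match, and
\begin{equation}\label{reflect}
\|\nu\|_2^2-g(x)=\sum_{\{a,a'\}\text{ matched}}(\nu_a-\nu_{a'})^2+\sum_{a\text{ unmatched}}\nu_a^2\ \ge\ 0 .
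\end{equation}
Put $\kappa_0=(q^2/12)^2$ and $D=\{x:g(x)>\|\nu\|_2^2-\kappa_0\}$. We claim that $D$ has diameter at most $2\zeta$.

Take $x,x'\in D$. Start at the heaviest atom of $\nu$, and apply the matchings for $x$ and $x'$ alternately. By \eqref{reflect}, each double step reaches an atom whose mass is smaller by at most $2\sqrt{\kappa_0}$. It changes the value by $x'-x$, up to an error $2\zeta$. For $\lceil2/q\rceil$ double steps the masses stay at least $q/2$, so some atom is repeated. Summing around the resulting loop gives $|x'-x|\le2\zeta$.

Next choose $\eps_1$ small in terms of $q$ and $c_0$, with $\eps$ much smaller. We claim that, except with probability $e^{-c'n}$, every $h\in H$ has at least $\eps_1n$ coordinates outside $D$. Otherwise $(Z+P_3)w$ is within $2\zeta\sqrt n$ of $E_1=Z\C^S+\C\1+\C^{T_1}$, for some $T_1$ with $|T_1|\le\eps_1n$.
\begin{itemize}
\item If $k=3$, then $w^*=P_3w$ is within that distance of $-Zw+E_1$, which does not depend on $P_3$.
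\item If $k=2$, non-degeneracy puts $w^*=w$ within $O_{\eps_1}(\zeta\sqrt n)$ of a subspace of dimension at most $4\eps_1n$, which does not depend on the partition.
\end{itemize}
In both cases the largest level set of $w^*$ equals $\{i:|\xi_i-c_a|\le\eta^{1/K}/4\}$ for some $\xi$ in that space. By Warren's bound there are $e^{O(\eps_1\log(1/\eps_1))n}$ such sets, including the choice of $T_1$. But this level set is uniformly distributed over at least $e^{c(q,c_0)n}$ sets. The claim follows.

Given the claim, \eqref{necessary} says that its left side exceeds its mean by at least $\kappa_0\eps_1n/2$ for some $h\in H$. Then, for some $a$, the same is true of
\[
\#\{i:\ |h_i-w_{\pi_2(i)}-c_a|\le\zeta\}.
\]
We may replace the $w_{\pi_2(i)}$ by independent samples from $\nu$, at the cost of a factor $(n+1)^J$. The Vapnik--Chervonenkis inequality \cite{VC}, whose proof by symmetrization needs only independence, then applies. By Warren's bound for $H$, it bounds the probability by $\exp(O(\eps')n-c\kappa_0^2\eps_1^2n)$ with $c$ absolute. This proves \eqref{goal}.
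\end{proof}

\begin{cor}\label{cor:flat}
Let $d$ be fixed and $q>0$. In both models, Proposition \ref{prop:very} holds with $q$ in place of $1-c_0$, with a constant $C_q$ in place of $C_1$, and with $r\ge\log n$ in \textup{(i)}.
\end{cor}

\begin{proof}
For (i), combine Propositions \ref{prop:very} and \ref{prop:increment}.

For (ii), we may assume $\|y\|\in\{0,1\}$. Suppose $\|Yv-\lambda y\|\le\eta=e^{-C_q\Lambda_1}$, where $|\lambda|\le\|Y\|+1$. Choose $j$ with $|v_j|\ge n^{-1/2}$, and round $\lambda/v_j$ to a point $\lambda'$ in a grid of mesh $\eta$. Then $v$ is $2\eta$-null for $Y-\lambda'y\be_j^\tran$. There are $e^{o(n)}$ shifts $Z-\lambda'y\be_j^\tran$. They are uniformly tame, and uniformly non-degenerate if $d=2$. So Proposition \ref{prop:increment} holds for all of them at once. It shows that a flat $v$ would contradict Proposition \ref{prop:very}(ii).

The transfer to the uniform model was described in Section \ref{sec:graph}. For $d=2$ we transfer only Proposition \ref{prop:increment}.
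\end{proof}

\begin{lemma}\label{lem:Zv}
Let $d=2$, $\|Y\1\|\ge n^{-\gamma}$ and $q>0$. There is $C$ such that the following holds whp in the uniform model, with $\rho=e^{-C\Lambda_1}$. If $v$ is a unit vector with $\|Yv\|\le\rho$, then no set of diameter $\rho$ contains more than $qn$ coordinates of $Zv$.
\end{lemma}

\begin{proof}
Fix an offending set $L$ of coordinates and $i_0\in L$, and put $\eta=\rho\sqrt n$. In the permutation model, reveal $\pi_2$. Then reveal $\pi_1$ by active steps that complete the rows of $Y$, starting from
\[
Q_0(v)=\eta^2\|v\|^2+\sum_{i\in L}|(Zv)_i-(Zv)_{i_0}|^2 .
\]
By non-degeneracy and interlacing, Lemma \ref{lem:predict}(a) applies with $m=n-qn/2$. So for large $K$ at least $qn/4$ steps are predicted.

Given $q'>0$, take $C$ large. On the event of Corollary \ref{cor:flat} for $q'$ and $y=0$, Lemma \ref{lem:predict}(b) gives $|\Omega_t|\le q'n$ for all $t$. The probability that some $L$ gives $qn/4$ predicted steps with such small sets $\Omega_t$ is at most $2^n(2e)^{3n}(q')^{qn/4}$. This is exponentially small for small $q'$, and so it transfers to the uniform model.
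\end{proof}

\section{Invertibility over non-flat vectors}\label{sec:nonflat}

\subsection{An averaging argument}

We prove Theorem \ref{thm:ssv}(a), and Theorem \ref{thm:ssv}(b) for $d\to\infty$. We use the uniform model. Let $r\ge\log^2n$, or let $r=1$ under the hypothesis of (b).

Let $\mG_0$ be the event that $\mG$ holds and that both $Y$ and $Y^\tran$ satisfy Proposition \ref{prop:very} with $y=0$. For fixed $d$ we use instead Corollary \ref{cor:flat} with $q=1/50$. Put $\rho=e^{-C\Lambda_r}$, with $C$ large enough for these statements to apply at scale $\rho$ in all dimensions between $r/2$ and $r$. Put $\eta=\rho^3$, $\tau=4/\rho$ and $h=\lceil cr\rceil$, with $c$ small.

Consider disjoint pairs of rows $(i_a,i_a')$, $1\le a\le h$, and define
\[
x_a=\frac{\be_{i_a}-\be_{i_a'}}{\sqrt2},\qquad Y_a=\Big(1-\sum_{b\le a}x_bx_b^\tran\Big)Y,\qquad Q_a(v)=\eta^2\|v\|^2+\|Y_av\|^2 .
\]
Let $\mN_i$ be the support of row $i$ of $A$, and let $D_a=\mN_{i_a}\triangle\mN_{i_a'}$. Put $m=1$ if $d$ is fixed, and $m=\lfloor cd\rfloor$ otherwise. We define two events:
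\begin{itemize}
\item $\mathcal R_a$ is the event that $\|x_a^\tran Y\|_{Q_a}\le\tau$;
\item $\mathcal W_a$ is the event that $D_a$ contains $m$ disjoint pairs $j,j'$ with $\|(\be_j-\be_{j'})^\tran\|_{Q_a}>2\tau$.
\end{itemize}

\emph{Upper bound.} The event $\mathcal W_a$ is determined by $Y_a$, and $\mathcal R_a$ by $Y_{a-1}$. Given $Y_a$, the set $D_a$ is divided uniformly into two halves, one for each row. Condition further on which of the $m$ pairs are separated, and on the sides of all other columns. The orientations of the separated pairs are then independent fair signs.

If $m'$ pairs are separated, Kleitman's form of the Littlewood--Offord inequality \cite{Kl} bounds the conditional probability of $\mathcal R_a$ by $2^{-m'}\binom{m'}{\lfloor m'/2\rfloor}$. Each pair is separated with probability at least $1/2$. When $d\to\infty$, Azuma's inequality gives $m'\ge m/4$ except with probability $e^{-cd}$. Hence for fixed pairs of rows,
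\begin{equation}\label{upper}
\pr\Big(\bigcap_{a\le h}\mathcal R_a\cap\mathcal W_a\Big)\le p_1^h,
\end{equation}
where $p_1=3/4$ for fixed $d$, and $p_1=O(d^{-1/2})$ otherwise.

\emph{Lower bound.} Now fix $A\in\mG_0$ with $s_{n-r+1}(Y)\le\eta$, and choose the pairs of rows successively at random. Let $V$ and $U$ be $r$-dimensional $\eta$-null subspaces for $Y$ and $Y^\tran$.

The subspace $U_a=\{u\in U:u^\tran x_b=0\text{ for }b<a\}$ has dimension at least $r/2$. For $u\in U_a$ we have
\[
u^\tran Y=u^\tran Y_a+(u^\tran x_a)x_a^\tran Y .
\]
So $\mathcal R_a$ holds if $|i_a-i_a'|_{U_a}>\rho/2$. Next, $Q_a\le2\eta^2$ on unit vectors of $V$. So $\mathcal W_a$ holds if $D_a$ contains $m$ disjoint pairs with $|j-j'|_V\gg\rho$.

For fixed $d$, take a permutation $\pi$ with $\pi(i)\in\mN_i$ for all $i$. All but $qn^2+O(n)$ pairs $(i,i')$ have $\mN_i\cap\mN_{i'}=\emptyset$ and $|\pi(i)-\pi(i')|_V>\rho/2$. So each choice satisfies $\mathcal R_a\cap\mathcal W_a$ with conditional probability at least $1-2q-4h/n-o(1)\ge7/8$.

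Now let $d\to\infty$. Take unit vectors $\phi_j$ in a real Hilbert space with
\[
\langle\phi_j,\phi_{j'}\rangle=\exp(-4|j-j'|_V^2/\rho^2).
\]
Since $V$ is not flat, their average satisfies $\|\bar\phi\|^2\le1-c_0/2$. By $\mG$ and Grothendieck's inequality, any vectors $f_j$ of norm at most one satisfy
\[
\frac1n\sum_i\Big\|\frac1d\sum_{j\in\mN_i}f_j-\frac1n\sum_jf_j\Big\|\ll d^{-1/3}.
\]
Apply this to $\phi_j$, and then, for each $i$, to $\phi_j1_{j\notin\mN_i}$ and to $1_{j\notin\mN_i}$. For all but $o(n^2)$ pairs $(i,i')$, the set $D'=\mN_{i'}\setminus\mN_i$ has size at least $d/3$, and the average of $\phi$ over it is $\bar\phi+o(1)$.

Remove from $D'$ a maximal family of disjoint pairs at distance at least $c'\rho$. If there are $m''$ of them, then
\[
(1-2m''/|D'|)^2e^{-4c'^2}\le1-c_0/3 .
\]
For small $c'$ this gives $m''\gg d$. So each choice satisfies $\mathcal R_a\cap\mathcal W_a$ with conditional probability at least $c_0-4h/n-o(1)\ge c_0/2$.

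\emph{Conclusion.} Comparing with \eqref{upper}, we obtain
\[
\pr\big(\mG_0\cap\{s_{n-r+1}(Y)\le\eta\}\big)\le\begin{cases}(6/7)^h&d\text{ fixed},\\(C/\sqrt d)^h&d\to\infty.\end{cases}
\]
Summing over $r\ge\log^2n$ gives (a). Taking $r=1$ gives (b) when $d\to\infty$.

\subsection{Conclusion of the proof of Theorem \ref{thm:ssv}}

It remains to prove (b) for fixed $d$. If $d\ge3$, we use the permutation model and put $R=P_3$. If $d=2$, we use the uniform model and put $R=Z$. Let $\eta^2=e^{-\omega_n\Lambda_1}$. Suppose for a contradiction that $\pr(s_n(Y)\le\eta^2)\ge\alpha>0$ along a subsequence.

Let $i,a,b$ be independent uniform indices. Put $x=\be_i-\be_a$ and $Y^{ia}=Y-xx^\tran R$. This exchanges rows $i$ and $a$ of the summand $R$. If $d\ge3$, then $Y^{ia}$ has the law of $Y$ and is independent of $(i,a)$. If $d=2$, the same is true after rows $i$ and $a$ of $Y^{ia}$ are exchanged.

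\smallskip\emph{Neighboring matrices are rarely both nearly singular.} Apply Corollary \ref{cor:flat} and Lemma \ref{lem:Zv} with $q=\alpha/8$, and let $\rho=e^{-C\Lambda_1}$ with $C$ large. Suppose that $\|Yv\|\le\rho^3$ and $\|u^\tran Y^{ia}\|\le\rho^3$, where $v,u$ are least singular vectors. Then $|u^\tran x|\,|x^\tran Rv|\le2\rho^3$, so one factor is at most $\rho/2$. By non-flatness and the independence just noted, this has probability at most $2q+o(1)$. Hence the event
\[
\mathcal E(i,a)=\{s_n(Y)>\rho^3,\ s_n(Y^{ia})\le\eta^2\}
\]
has probability at least $\alpha/2$. Put $H=RY^{-1}$. On $\mathcal E(i,a)$, the Sherman--Morrison formula gives
\begin{equation}\label{resonance}
|1-H_{ii}+H_{ia}+H_{ai}-H_{aa}|\le e^{O(\Lambda_1)}\eta^2 .
\end{equation}

\smallskip\emph{An overdetermined system.} By the Cauchy--Schwarz inequality, $\pr(\mathcal E(i,a)\cap\mathcal E(i,b))\ge\alpha^2/4$. Put $\alpha_1=\alpha^2/8$. With probability at least $\alpha_1$, the set $L$ of indices $i$ for which both events hold has size at least $\alpha_1n$. Put
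\[
y=\be_a-\be_b,\qquad y'=R^\tran y,\qquad w=Y^{-1}y,\qquad w'=(Y^\tran)^{-1}y',\qquad\kappa=H_{aa}-H_{bb}.
\]
Subtracting \eqref{resonance} for $a$ and for $b$, we get
\begin{equation}\label{system}
Yw=y,\qquad Y^\tran w'=y',\qquad|w_i'+(Rw)_i-\kappa|\le e^{O(\Lambda_1)}\eta^2\quad(i\in L).
\end{equation}
The vector $\xi_0=(w,w',\kappa,1)$ has norm $e^{O(\Lambda_1)}$.

We check that $w$ and $w'$ are not flat. Given $a$ and a line through the origin, only $o(n)$ values of $b$ put $y'$ within $1/n$ of the line. Indeed, these rows of $R$ form a matrix whose third singular value is at most $n^{-1/2}$, while $R$ is non-degenerate. So whp $\|y'\|\ge1/n$ and $\dist(Y^\tran\1,\C y')\ge e^{-O(\Lambda_1)}$. The same holds for $y$ and $Y\1$. In particular $\|w\|,\|w'\|\ge e^{-O(\Lambda_1)}$.

Each of $y,y'$ is independent of $Y$. So we may apply Corollary \ref{cor:flat}, with a larger $\gamma$. For any fixed $q'>0$, whp neither $w$ nor $w'$ is $(q',e^{-C_{q'}\Lambda_1})$-flat.

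\smallskip\emph{The system has no such solution.} Fix $a,b,L$ and $P_3$, and use the permutation model also when $d=2$. Regard $\xi=(w,w',\kappa,\lambda)\in\C^{2n+2}$ as a variable, and put
\[
Q_0(\xi)=\eta^2\|\xi\|^2+\sum_{i\in L}|w_i'+(Rw)_i-\kappa|^2 .
\]
The coordinates $w_i'$ give an identity minor, so $\det Q_0\ge\eta^{2(2n+2-|L|)}$.

Reveal $P_1$ and $P_2$ by walking around the cycles of their union.
\begin{itemize}
\item On arriving at a new row $i$, reveal $\pi_1(i)$. This completes the form $(Yw)_i-\lambda y_i$, whose new term is $w_{\pi_1(i)}$.
\item On arriving at a column $j$, reveal $\pi_2^{-1}(j)$. This completes the form $(Y^\tran w')_j-\lambda y_j'$, whose new term is $w'_{\pi_2^{-1}(j)}$.
\end{itemize}
The first step of each cycle completes no form. All other steps are active. Except with exponentially small probability, there are at least $2n-\alpha_1n/4$ active steps. By Lemma \ref{lem:predict}(a), with $K$ a large constant, at least $\alpha_1n/2$ of them are predicted.

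By \eqref{system}, $Q_{\rm end}(\xi_0)\le3\eta^2\|\xi_0\|^2$. Since $\log(1/\eta)/\Lambda_1\to\infty$, Lemma \ref{lem:predict}(b) and non-flatness give $|\Omega_t|\le q'n$ at every active step. By Lemma \ref{lem:predict}(c) and a union bound over $L$, this has probability at most $2^n(2e)^{3n}(q')^{\alpha_1n/2}$.

For small $q'$ the bound is exponentially small, so it transfers to the uniform model when $d=2$. This contradicts the lower bound $\alpha_1-o(1)$. Contiguity completes the proof for $d\ge3$. \qed

\section{The comparison strategy}\label{sec:compare}

For $t>0$ we use two elementary bounds:
\begin{equation}\label{lip}
|\Phi_t(W)-\Phi_t(W')|\le\frac{\|W-W'\|_\HS}{t\sqrt n},\qquad|\Phi_t(W+uv^*)-\Phi_t(W)|\le\frac1n\log\Big(1+\frac{\|u\|\|v\|}t\Big).
\end{equation}
The first follows from the Hoffman--Wielandt inequality. For the second, $e^{n\Phi_t(W)}$ is the volume spanned by the columns of $W$ stacked above $tI$. The perturbation multiplies this stacked matrix on the left by the identity plus a rank one matrix of norm at most $\|u\|\|v\|/t$.

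\subsection{Comparison with the Gaussian ensemble}

As in \cite{Cook}, we pass through a Bernoulli matrix.

\begin{lemma}\label{lem:gauss}
Let $2\le d\le n-2$ and $d_*=\min(d,n-d)$. Uniformly in the matrix $M$ and in $0<t\le1$,
\begin{align}
\E|\Phi_t(M+\Abar)-\Phi_t(M+G)|&\ll d_*^{-1/5}t^{-3},\label{g1}\\
\E(\Phi_t-\Phi_0)(M+G)&\ll t\log(e/t)+n^{-1}\log n.\label{g2}
\end{align}
\end{lemma}

\begin{proof}
By the rank one bound in \eqref{lip} we may center $\Abar$. By symmetry we may then assume $d\le n/2$. By Lemma \ref{lem:couple} and \eqref{lip}, replacing the centered matrix by $X=(B-\E B)/\sigma$ costs $O(d^{-1/5}/t)$.

The third derivative of $\Phi_t$ in any entry is $O(n^{-1}t^{-3})$. The entries of $X$ have variance $1/n$ and third absolute moment at most $1/(n\sigma)$. Lindeberg replacement \cite{Ch} therefore gives $|\E\Phi_t(M+X)-\E\Phi_t(M+G)|\ll d^{-1/2}t^{-3}$. Both variables have variance $O(n^{-1}t^{-2})$, by \eqref{lip} and the Efron--Stein inequality for the rows. This proves \eqref{g1}.

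For \eqref{g2} we follow \cite{TV}. Viewed as a real linear map on $\mathbb R^n$, the projection onto a complex subspace of dimension $j$ has norm at most one, rank at most $2j$, and squared Hilbert--Schmidt norm $j$. So at least $j/2$ of its singular values are at least $1/2$. Let $D$ be the distance from a row of $M+G$ to a fixed subspace of codimension at least $j$. By Anderson's inequality, $\E D^{-1/2}\ll n^{1/4}$ for $j\ge1$, and $\E D^{-2}\ll n/j$ for $j\ge6$.

The first bound gives $\E\log(1+1/s_n)\ll\log n$. For the other singular values, delete $j$ rows and use the negative second moment identity with interlacing. This gives $j\,\E s_{n-2j+1}^{-2}\ll n^2/j$, so $\E s_{n-r+1}^{-1}\ll n/r$ for $r\ge12$. Now apply Jensen's inequality to $\Phi_t-\Phi_0\le\frac1n\sum_i\log(1+t/s_i)$.
\end{proof}

\subsection{Comparison with many copies of the perturbation}

The next lemma is a form of asymptotic freeness over the diagonal \cite{ACDGM}. We include a short proof, which like theirs rests on \cite{MS}.

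\begin{lemma}\label{lem:copies}
Fix $d\ge2$ and $t>0$, and assume \eqref{moment}. For any positive integers $N=N(n)$,
\[
\Phi_t(M_n+A_n)-\Phi_t(M_n^{\oplus N}+A_{nN})\to0\quad\text{in probability}.
\]
\end{lemma}

\begin{proof}
By \eqref{moment} and \eqref{lip}, removing the singular values of $M_n$ above a large constant changes both terms by a uniformly small amount. So assume $\|M_n\|=O(1)$.

In the permutation model, a transposition changes $\Phi_t$ by $O_t(1/n)$. So $\Phi_t$ concentrates with exponentially small error probability, and it is enough to compare expectations in that model. By polynomial approximation it is enough to consider
\[
\E\tfrac1n\tr\big(B_1P_{b_1}^{\pm1}\cdots B_\ell P_{b_\ell}^{\pm1}\big),
\]
where the $B_j$ are possibly empty words in $M_n$ and $M_n^*$.

Expand the trace. A product of entries of one $P_b$ has mean zero unless its row indices and column indices have the same pattern of coincidences. If that pattern has $e_b$ classes, the mean is $1/(n)_{e_b}$, where $(n)_e=n(n-1)\cdots(n-e+1)$. Remove the distinctness constraints by M\"obius inversion. We obtain a linear combination, with coefficients independent of $n$, of terms
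\[
\frac{S_\Gamma}{n\prod_b(n)_{e_b}}.
\]
Here $\Gamma$ is a connected multigraph with $e=\sum_be_b$ permutation edges and $\ell$ edges labeled by the $B_j$. The number $S_\Gamma$ is the sum, over all maps from the vertices to $[n]$, of the product of the corresponding entries of the $B_j$. The trace defines a closed walk that uses each $B$-edge once, so no $B$-edge is a bridge of $\Gamma$.

Contract the two-edge-connected components of the subgraph of $B$-edges. This subgraph becomes a forest $\mathsf F$, with $m$ trees say, and the whole graph has cycle rank $g=e-m+1$. The theorem of Mingo and Speicher \cite{MS} states that
\[
|S_\Gamma|\le n^{\mathfrak r}\prod_j\|B_j\|,\qquad\mathfrak r=m+\tfrac12\sum_v(\deg_{\mathsf F}v-2)_+ .
\]
If $g\ge1$, all edges of $\mathsf F$ lie in the $2$-core, on which $\sum_v(\deg v-2)=2g-2$. So $\mathfrak r\le e$, and the term is $O(1/n)$. If $g=0$, then $\mathsf F$ has no edges, and the term equals $S_\Gamma/n^m+O(1/n)$. The ratio $S_\Gamma/n^m$ is unchanged when $M_n$ is replaced by $M_n^{\oplus N}$ and $n$ by $nN$.
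\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:log}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:log}]
By Remark \ref{rmk:half} we may assume $d\le n/2$. Passing to a subsequence, we may assume that $d$ is fixed or tends to infinity.

Put $W=M_n+\Abar_n$. By \eqref{moment} and \eqref{lip}, $\Phi_1(W-z)=O(1)$ on $\mK$. Weyl's inequality $\frac1n\sum_i\log^+|\lambda_i|\le\Phi_1(W)$ shows that $z\mapsto\Phi_0(W-z)$ is deterministically bounded in $L^2(\mK)$. So it suffices to show, for almost every $z$, that $(\Phi_{t_n}-\Phi_0)(W-z)\to0$ in probability.

We apply Theorem \ref{thm:ssv} to $Z=\sigma(M_n-z)$, so that $Y=\sigma(W-z)$. By \eqref{moment}, $Z$ is tame with $\theta=1/(1+\eps_0)$. The number $z_n=\1^\tran W\1/n$ is deterministic. By the Borel--Cantelli lemma, almost every $z$ satisfies $|z-z_n|\ge1/n$ for large $n$. Then $\|Y\1\|,\|Y^\tran\1\|\ge n^{-1/2}$.

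If $d=2$, pass to a further subsequence along which the singular value distribution of $M_n-z$ converges weakly for every $z$. This is possible because singular values are $1$-Lipschitz in $z$. As above, $\int_{\mK}\frac1n\sum_i\log^+(1/s_i(M_n-z))\,d^2z=O(1)$. By Fatou's lemma, for almost every $z$ the limit has no atom at zero. For such $z$ the shift $Z$ is non-degenerate.

Thus both parts of Theorem \ref{thm:ssv} apply. By (b) with $\omega_n=\log n$, the $\log^2n$ smallest singular values contribute $o(1)$ to $\Phi_1-\Phi_0$. For the others, (a) gives
\begin{equation}\label{lower}
s_{n-r+1}(W-z)\ge e^{-C\Lambda_r}.
\end{equation}
For fixed $d$, their contribution to $\Phi_{t_n}-\Phi_0$ is at most $\frac1n\sum_r\log(1+t_ne^{C\Lambda_r})$. This tends to zero by dominated convergence, since $\theta<1$.

Now let $d\to\infty$, and put $t=d^{-1/20}$. By Lemma \ref{lem:gauss}, the nonnegative variable $(\Phi_t-\Phi_{t/2})(W-z)$ has mean $O(d^{-1/20}\log d)$. So whp it is at most $\delta=d^{-1/30}$. Comparing summands, we find that $O(\delta n)$ singular values are smaller than $t$, and that the others contribute $O(\delta)$ to $\Phi_t-\Phi_0$. By \eqref{lower}, the small ones contribute
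\[
O\big(\delta^{1-\theta}\log^5(2d/\delta)\big)+o(1)=o(1).
\]
Finally, $(\Phi_{\max(t,t_n)}-\Phi_t)(W-z)\to0$ in probability, again by Lemma \ref{lem:gauss}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $f\in C_c^\infty(\C)$ and any matrix $W$,
\[
\int f\,d\mu_W=\frac1{2\pi}\int\Delta f(z)\,\Phi_0(W-z)\,d^2z .
\]
Part (i) follows from this identity, Theorem \ref{thm:log} with $t_n=d_*^{-1/20}$, and Lemma \ref{lem:gauss}.

Now fix $d$. By rescaling, Theorem \ref{thm:log} holds with $A_n$ in place of $\Abar_n$. Since $t_n\to0$ is arbitrary, its conclusion also holds as a double limit, first $n\to\infty$ and then $t\to0$.

Fix $n$ and let $N\to\infty$. The digraph is locally tree-like relative to the $N$ blocks, so the weighted digraph $M_n^{\oplus N}+A_{nN}$ converges locally in probability to $(T_{M_n},o)$. Hence for $t>0$,
\[
\Phi_t(M_n^{\oplus N}+A_{nN}-z)\to\tfrac12\E\big\langle\log(t^2+|T_{M_n}-z|^2)\delta_o,\delta_o\big\rangle
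\]
in probability. By Theorem \ref{thm:log} we may let $t\to0$. So the ESD of this matrix converges to $\beta_d(M_n)$ as $N\to\infty$.

Choose $N(n)$ so large that $\mu_{M_n^{\oplus N(n)}+A_{nN(n)}}-\beta_d(M_n)\to0$. Both $M_n$ and $M_n^{\oplus N(n)}$ satisfy \eqref{moment}. Apply Theorem \ref{thm:log} to both sequences, and Lemma \ref{lem:copies} to $M_n-z$. This gives
\[
\mu_{M_n+A_n}-\mu_{M_n^{\oplus N(n)}+A_{nN(n)}}\to0,
\]
which proves (ii).
\end{proof}

\end{document}
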